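\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sG}{\mathcal G}

\title{The sharp bound for the irregularity of a normal hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a normal complex projective hypersurface of degree $d\ge4$ which is not a cone over a plane curve has irregularity at most $\lfloor (d-2)^2/4\rfloor$. The bound is attained in every degree, and for $d\geq 8$ we list all surfaces in $\PP^3$ which attain it.
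\end{abstract}

\tableofcontents

\section*{Introduction}

A smooth surface in $\PP^3$ carries no holomorphic $1$-forms, but the resolution of a surface with isolated singularities may carry many. Their number $q$ is the irregularity. For a normal surface of degree $d$ the Lefschetz theorem gives
\[
q\le \frac{(d-1)(d-2)}2,
\]
with equality for cones. The question is how large $q$ can be for the other surfaces. For quartics the answer $q\le1$ is contained in the work of Umezu (\cite{Um81}) and Ishii--Nakayama (\cite{IN}). Quintics of general type were studied by Umezu (\cite{Um94}). For cyclic multiple planes the question goes back to Zariski (\cite{Za}), and by Libgober (\cite{Li}) it is a question about Alexander polynomials. Recently Chen, Lazarsfeld and Moretti constructed normal models in $\PP^3$ of some abelian surfaces (\cite{CLM1}) and found surfaces with no such model (\cite{CLM2}). We know of no earlier sharp bound in arbitrary degree.

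Let $Y\subset\PP^N$, $N\ge3$, be a normal hypersurface of degree $d\ge4$ which is not a cone over a plane curve. We prove
\[
q\le \pi(d):=\Big\lfloor \frac{(d-2)^2}{4}\Big\rfloor
\]
without any further assumption on the singularities (see Theorem \ref{main}). So roughly the upper half of the range allowed by the Lefschetz theorem contains only the cones. For $d\ge8$ the surfaces with $q=\pi(d)$ are exactly those given in suitable coordinates by
\[
G(x,y,zw)=0\qquad\text{or}\qquad G(x,y,z^2+xw)=0,
\]
where $G$ has degree $d$ for the weights $(1,1,2)$ and an isolated critical point.

In Section \ref{adjoint} we treat hypersurfaces whose Albanese image has dimension at least two. We restrict the adjoint forms to a general plane and apply Macaulay's theorem on the growth of ideals. Producing adjoint forms by wedging with a general $1$-form is a known idea. It underlies the inequality $g\geq 2q-1$ for a curve of genus $g$ moving in a linear pencil on a surface of maximal Albanese dimension (Xiao \cite{Xi}; see also Mendes Lopes--Pardini--Pirola \cite{MPP}). That inequality misses $\pi(d)$ by a term linear in $d$, which Proposition \ref{albanese2} supplies.

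In Section \ref{pencils} we study the case where the Albanese image is a curve. The irregularity can be large only if the fibers have degree one or two. Degree one leads to cones. For degree two we determine the equation of $Y$ in Proposition \ref{normalform}.

In Section \ref{extremal} we decide which of these equations define normal surfaces. In Section \ref{bound} we prove the main theorem and apply it to the third Betti number and to Alexander polynomials of plane curves.

\section{Preliminaries}

We work over $\CC$ and keep the following notation.
\begin{itemize}
\item $Y=V(F)\subset\PP^N$, $N\ge3$, is a normal hypersurface of degree $d\ge4$;
\item $\mu\colon X\to Y$ is a projective resolution which is an isomorphism over the smooth locus, and $H$ is the pull-back of a hyperplane;
\item $V=H^0(X,\Omega^1_X)$, and $q=\dim V$ is the \emph{irregularity} of $Y$;
\item $C=Y\cap\Lambda$ is the section by a general plane $\Lambda\cong\PP^2$, and $T$ is the homogeneous coordinate ring of $\Lambda$;
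\item $g=(d-1)(d-2)/2$ and $\pi(d)=\lfloor (d-2)^2/4\rfloor$.
\end{itemize}
A hypersurface is normal if and only if its singular locus has codimension at least two in it. Hence $C$ is a smooth plane curve of genus $g$ in the smooth locus of $Y$, and we regard it also as a curve on $X$. We call $Y$ a \emph{cone over a plane curve} if $F$ is a polynomial in three linear forms. In that case $X$ is birational to $C\times\PP^{N-2}$ and $q=g$.

\begin{theorem}[Kawamata--Viehweg; \cite{La}, Theorem 4.3.1]\label{KV}
Let $L$ be a nef and big divisor on a smooth projective variety $Z$. Then $H^i(Z,K_Z+L)=0$ for $i>0$. Equivalently, $H^i(Z,-L)=0$ for $i<\dim Z$.
\end{theorem}

\begin{lemma}\label{lefschetz}
Let $Y'$ be the section of $Y$ by a general $\PP^3$, and let $X'=\mu^{-1}(Y')$.
\begin{enumerate}
\item[(a)] $Y'$ is a normal surface with resolution $X'$, and $V\to H^0(X',\Omega^1_{X'})$ is bijective.
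\item[(b)] $V\to H^0(C,K_C)$ is injective.
\item[(c)] If two forms in $V$ have non-zero wedge product, then so do their restrictions to $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from Bertini's theorem. Let $D$ be a general member of the free system $\mu^*|\sO(1)|$. By Theorem \ref{KV}, the map $H^1(X,\sO_X)\to H^1(D,\sO_D)$ is injective if $\dim X\ge2$ and bijective if $\dim X\geq 3$. Complex conjugation and induction give (a) and (b). For (c), note that the tangent planes of the surfaces $Y'$ through a general point of $Y$ are general $2$-planes in the tangent space of $Y$.
\end{proof}

\begin{remark}\label{dichotomy}
Suppose $q>0$. If some wedge product of two forms in $V$ is non-zero, the Albanese image of $X$ has dimension at least two. Otherwise it is a curve, and the Stein factorization gives a morphism $f\colon X\to B$ with connected fibers onto a smooth curve. Every $1$-form on $X$ then comes from $B$, so $B$ has genus $q$.
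\end{remark}

\begin{theorem}[Macaulay \cite{Ma}; see \cite{BH}, Section 4.2]\label{macaulay}
Among the subspaces $W\subset T_k$ of dimension $w$, the span of the first $w$ monomials in the lexicographic order minimizes $\dim T_1W$.
\end{theorem}

For an integer $w\ge1$ let $r(w)$ be the least positive integer $r$ with $r(r+1)/2\ge w$.

\begin{corollary}\label{growth}
If $W\subset T_k$ has dimension $w\ge1$, then $\dim T_1W\ge w+r(w)+1$.
\end{corollary}

\begin{proof}
Write $T=\CC[x,y,z]$. We may assume that $W$ is spanned by a lexicographic segment. The monomials of degree $k$ come in consecutive blocks
\[
x^{k-j}y^j,\ x^{k-j}y^{j-1}z,\ \ldots,\ x^{k-j}z^j\qquad (j=0,\ldots,k)
\]
of length $j+1$. The segment meets $r(w)$ blocks, so it contains $r(w)$ monomials free of $z$. Their products with $x$ and $y$ give $r(w)+1$ monomials. The space $zW$ contributes $w$ further ones.
\end{proof}

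Finally we recall the classical description of involutions of plane curves.

\begin{lemma}\label{involution}
Let $C\to B$ be a double cover, where $C$ is a smooth plane curve of degree $d\geq4$ and $B$ is a smooth curve. Then $B$ has genus $\pi(d)$. The covering involution extends to a linear involution $\iota$ of the plane, and there is a point $c$, its center, which is fixed by $\iota$ and such that $\iota$ preserves every line through $c$.
\end{lemma}

\begin{proof}
A smooth plane curve of degree $d\ge4$ has a unique $g^2_d$, so all its automorphisms are linear. In suitable coordinates $\iota(x:y:z)=(x:y:-z)$ and $c=(0:0:1)$. The equation of $C$ is even or odd in $z$. It is irreducible, hence even, say $\sum_i h_{d-2i}(x,y)z^{2i}$.

Smoothness along $z=0$ means that $h_d$ has $d$ distinct roots. If $d$ is odd, then $c\in C$. If $d$ is even, then $c\notin C$, as otherwise $c$ would be a singular point. So $\iota$ has $2\lceil d/2\rceil$ fixed points on $C$. The Hurwitz formula
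\[
d(d-3)=2\,(2g(B)-2)+2\lceil d/2\rceil
\]
gives $g(B)=\pi(d)$.
\end{proof}

\section{Adjoint forms on a plane section}\label{adjoint}

In this section we assume that the Albanese image of $X$ has dimension at least two. In particular $q\ge2$. We compare the canonical system with the first adjoint system after restriction to $C$.

\begin{proposition}\label{albanese2}
We have $g\ge 2q+r(q-1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lefschetz} we may assume that $N=3$. Since $\mu$ is an isomorphism near $C$, we have $\sO_C(K_X)\cong\sO_C(d-4)$. Moreover $H^0(C,\sO_C(j))=T_j$ for $j<d$. Let
\[
W\subset T_{d-4}\qquad\text{and}\qquad U\subset T_{d-3}
\]
be the images of $H^0(X,K_X)$ and $H^0(X,K_X+H)$ under restriction to $C$. Then $T_1W\subset U$. Consider the sequence
\[
0\to \sO_X(K_X)\to \sO_X(K_X+H)\to \sO_C(K_C)\to0 .
\]
We have $h^1(X,K_X)=q$, and $h^1(X,K_X+H)=0$ by Theorem \ref{KV}. Hence
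\begin{equation}\label{dimU}
\dim U=g-q .
\end{equation}

We claim that
\begin{equation}\label{dimW}
\dim W\ge q-1 .
\end{equation}
Let $\sG$ be the image of the evaluation map $V\otimes\sO_C\to\Omega^1_X|_C$. The forms in $V$ generate $\Omega^1_X$ on a dense open set, and the general curve $C$ meets this set. So $\sG$ is a vector bundle of rank two on $C$, generated by $V$. Its rank exceeds $\dim C$, so a general $\eta\in V$ has no zero as a section of $\sG$. Thus $\sG/\sO_C\eta$ is a line bundle.

Suppose that $\eta'\in V$ and that the section $\eta\wedge\eta'$ of $\sO_X(K_X)$ vanishes along $C$. Then the image of $\eta'$ in $\sG/\sO_C\eta$ is generically zero, hence zero. Therefore $\eta'=\lambda\eta$ in $H^0(C,\sG)$ for some $\lambda\in H^0(C,\sO_C)=\CC$. By Lemma \ref{lefschetz}(b), $\eta'=\lambda\eta$ on $X$. So wedging with $\eta$ embeds $V/\CC\eta$ into $W$, which proves \eqref{dimW}.

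We apply Corollary \ref{growth} to a subspace of $W$ of dimension $q-1$. Together with \eqref{dimU} this gives $g-q\ge(q-1)+r(q-1)+1$.
\end{proof}

\begin{corollary}\label{albanese2bound}
We have $q\le\pi(d)$, and $q<\pi(d)$ if $d\ge8$.
\end{corollary}

\begin{proof}
Put $e=\lfloor (d-1)/2\rfloor$ and $r=r(q-1)\ge1$. Then
\[
\pi(d)=\begin{cases} e^2&\text{if } d=2e+2,\\ e(e-1)&\text{if } d=2e+1,\end{cases}
\]
and $g=2\pi(d)+e$ in both cases.

If $q>\pi(d)$, then Proposition \ref{albanese2} gives $r\le e-2$. So $e\ge3$ and
\[
e(e-1)\le\pi(d)\le q-1\le \frac{r(r+1)}2\le\frac{(e-1)(e-2)}2,
\]
which is absurd.

If $q=\pi(d)$, then $r\le e$, hence $\pi(d)-1\le e(e+1)/2$. For $d=2e+2$ this says $e^2-e-2\le0$, so $d\le6$. For $d=2e+1$ it says $e^2-3e-2\le0$, so $d\le7$.
\end{proof}

\section{Irrational pencils and a normal form}\label{pencils}

In this section we assume that $q>0$ and that the Albanese image of $X$ is a curve. Let $f\colon X\to B$ be the fibration of Remark \ref{dichotomy}. For $b$ in a dense open set $B^\circ\subset B$, the map $\mu$ sends the fiber over $b$ birationally onto an irreducible variety $\Phi_b\subset\PP^N$ of codimension two and constant degree. We write
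\[
n=\deg\Phi_b=\deg(f|_C\colon C\to B)\ge1 .
\]

\begin{lemma}\label{nlarge}
If $n\ge3$, then $q\le d(d-3)/6+1$. In particular $q\le\pi(d)$, and $q<\pi(d)$ if $d\ge7$.
\end{lemma}

\begin{proof}
The Hurwitz formula gives $d(d-3)\ge n(2q-2)\ge 6(q-1)$. For $d=4,5,6$ we get $q\le1,2,4$ respectively, and these are the values of $\pi(d)$. For $d\ge7$ we have
\[
\pi(d)-\frac{d(d-3)}6\ \ge\ \frac{(d-1)(d-3)}4-\frac{d(d-3)}6=\frac{(d-3)^2}{12}>1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{none}
If $n=1$, then $Y$ is a cone over a plane curve.
\end{lemma}

\begin{proof}
First let $N=3$. The map $b\mapsto\Phi_b$ extends to a morphism from $B$ to the Grassmannian of lines. Let $P\to B$ be the corresponding $\PP^1$-bundle. The natural morphism $\nu\colon P\to Y$ is birational. If it were finite, it would be an isomorphism because $Y$ is normal. Then $Y$ would be a smooth surface in $\PP^3$, contrary to $q>0$. So $\nu$ contracts an irreducible curve to a point $p$. This curve is not a fiber of $P\to B$, hence it meets every fiber. Thus all the lines $\Phi_b$ pass through $p$, and $Y$ is a cone.

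For arbitrary $N$, let $L$ be the span of all linear forms which vanish on some $\Phi_b$ with $b\in B^\circ$. This space does not change when we shrink $B^\circ$. By Lemma \ref{lefschetz} and the first case, the traces of the general $\Phi_b$ on a general $\PP^3$ pass through a common point. So the restriction of $L$ to a general $\PP^3$ has dimension at most three. This dimension equals $\min(\dim L,4)$, hence $\dim L\le3$. All $\Phi_b$ are linear spaces containing $V(L)$. Therefore $Y$ is a cone with vertex containing $V(L)$, and $F$ is a polynomial in the forms of $L$.
\end{proof}

It remains to treat $n=2$. Here every general plane section has an involution, and these involutions determine the shape of $F$.

\begin{proposition}\label{normalform}
If $n=2$, then $q=\pi(d)$, and in suitable coordinates
\[
F=G(x_0,x_1,Q).
\]
Here $G(x_0,x_1,u)$ is weighted homogeneous of degree $d$ for the weights $(1,1,2)$, and $Q$ is a quadratic form which does not vanish identically on $V(x_0,x_1)$.
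\end{proposition}

\begin{proof}
The equality $q=\pi(d)$ is Lemma \ref{involution}. We find the equation in three steps.

\smallskip
\emph{Step 1: the quadrics $\Phi_b$ lie in the hyperplanes of a pencil.}
An irreducible variety of degree two and codimension two spans a hyperplane. Let $\Pi_b$ be the span of $\Phi_b$, and let $L$ be the space spanned by the equations of the $\Pi_b$, $b\in B^\circ$. Fix a general plane $\Lambda$. Let $\iota_\Lambda$ be the involution of $\Lambda$ given by Lemma \ref{involution}, and let $c_\Lambda$ be its center.

For general $b$, the line $\Pi_b\cap\Lambda$ joins two distinct points exchanged by $\iota_\Lambda$, so it passes through $c_\Lambda$. Hence all forms in $L$ vanish at $c_\Lambda$. The restriction of $L$ to $\Lambda$ has dimension $\min(\dim L,3)$, so $\dim L\le2$. Since $Y$ is not a hyperplane, $\dim L=2$. We choose coordinates with $L=\langle x_0,x_1\rangle$ and put $A=V(x_0,x_1)$. Then $c_\Lambda$ is the point $A\cap\Lambda$.

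\smallskip
\emph{Step 2: the quadrics in one hyperplane are level sets of one polynomial.}
The function $x_1/x_0$ is constant on the general fiber of $f$, so it is the pull-back of a rational function on $B$. For general $s\in\CC$ consider the affine space $\{x_0=1,\ x_1=s\}$ with coordinates $z=(x_2,\ldots,x_N)$. Its hyperplane at infinity is $A$. Its intersection with $Y$ is reduced and consists of the affine parts of finitely many general $\Phi_b$. Thus
\[
F(1,s,z)=p_1(z)\cdots p_m(z)
\]
with pairwise non-proportional irreducible polynomials $p_j$ of degree two. Here $2m$ is the degree of $F$ in the variables $z$. Let $h_j$ be the quadratic part of $p_j$.

A general line $\{a+\tau v:\tau\in\CC\}$ in this affine space is cut out by a general plane $\Lambda$. Its point at infinity is $c_\Lambda$. So $\iota_\Lambda$ acts on the line as an affine involution $\tau\mapsto\tau_0-\tau$. For each $j$ it exchanges the two roots of
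\[
p_j(a+\tau v)=h_j(v)\,\tau^2+\partial_vp_j(a)\,\tau+p_j(a).
\]
The sum of the roots is therefore $\tau_0$, independently of $j$. This gives the identity
\begin{equation}\label{polar}
\partial_vp_j=\frac{h_j(v)}{h_1(v)}\;\partial_vp_1
\end{equation}
of polynomials in $z$, for general $v$.

The linear map $v\mapsto\partial_vp_1$ has rank at least two. Otherwise $p_1$ would be a polynomial in a single linear form, hence reducible. So the coefficients of $\partial_vp_1$ are linear forms in $v$ without a common factor. By \eqref{polar} the rational function $h_j/h_1$ is then a polynomial in $v$. It is homogeneous of degree zero, so it is a constant $\lambda_j$. Hence $p_j-\lambda_jp_1$ is constant. With $p=p_1-p_1(0)$ we obtain
\[
F(1,s,z)\in\CC[p].
\]

\smallskip
\emph{Step 3: variation of the hyperplane.}
Up to a scalar, $p$ is the only polynomial of degree two without constant term such that $F(1,s,z)\in\CC[p]$. Indeed, if $p'$ is another one, then $p'-\lambda$ divides $F(1,s,z)$ for some $\lambda\in\CC$, so it is proportional to some $p_j$. The class of $p$ in the projective space of such polynomials is thus a single-valued algebraic function of the general point $s$, hence a rational function of $s$.

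We clear denominators and homogenize. This gives a form $Q\in\CC[x_0,x_1][z]$ with the following properties: it has degree two in $z$, it has no term free of $z$, and its coefficients in $\CC[x_0,x_1]$ have no common factor. For general $s$, the polynomial $F(1,s,z)$ is a linear combination of the powers $Q(1,s,z)^i$, $0\le i\le m$. By linear algebra over $\CC(s)$ we get
\[
F=\sum_{i=0}^m g_i\,Q^i
\]
with homogeneous rational functions $g_i\in\CC(x_0,x_1)$ and $g_m\neq0$.

The $g_i$ are polynomials. Otherwise let $\ell\in\CC[x_0,x_1]$ be a linear form along which some $g_i$ has a pole, and let $k>0$ be the largest order of such a pole. Multiplying by $\ell^k$ and reducing modulo $\ell$, we obtain a non-trivial linear relation among the powers of $Q$ modulo $\ell$, with coefficients free of $z$. This is impossible, since $Q$ modulo $\ell$ is a non-constant polynomial in $z$.

Finally, $F$ has multiplicity $d-2m$ along $A$. As $A$ has codimension two in $\PP^N$ and $Y$ is normal, $d-2m\le1$. In particular $m\geq2$. Now
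\[
m\deg Q\le d\le 2m+1
\]
forces $\deg Q=2$. We take $G=\sum_i g_i(x_0,x_1)u^i$.
\end{proof}

\section{The extremal surfaces}\label{extremal}

In this section $N=3$, and the coordinates are $x,y,z,w$. We first simplify the quadric of Proposition \ref{normalform}.

\begin{lemma}\label{twoquadrics}
Suppose that $F=G(x,y,Q)$ as in Proposition \ref{normalform} and that $Y$ is not a cone. After a change of coordinates and of $G$ we have $Q=zw$ or $Q=z^2+xw$.
\end{lemma}

\begin{proof}
Terms of $Q$ involving only $x$ and $y$ can be absorbed in $G$. If $Q(0,0,z,w)$ has rank two, completing the squares gives $Q=zw$. If it has rank one, we reach $Q=z^2+\ell(x,y)w$ with $\ell$ linear. As $Y$ is not a cone, $\ell\ne0$, and we may take $\ell=x$.
\end{proof}

\begin{proposition}\label{examples}
Let $Q=zw$ or $Q=z^2+xw$, and let $G(x,y,u)\neq0$ be weighted homogeneous of degree $d\ge4$ for the weights $(1,1,2)$. The surface $Y=V(G(x,y,Q))$ is normal if and only if the origin is the only critical point of $G$. In this case $q=\pi(d)$, and $Y$ is not a cone.
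\end{proposition}

\begin{proof}
Write $F=G\circ\varphi$ with $\varphi=(x,y,Q)\colon\CC^4\to\CC^3$. This map is surjective. If $G$ has a non-zero critical point, then its critical locus contains a curve. The preimage of this curve has dimension at least two, so $Y$ is singular along a curve.

Now assume that the origin is the only critical point of $G$. Then $G$ is irreducible. At a singular point of $Y$, either $\varphi$ vanishes or $d\varphi$ is not surjective. The first condition holds at no more than two points of $\PP^3$. The second says $Q_z=Q_w=0$.

For $Q=zw$ this is the line $z=w=0$. It does not lie on $Y$, because $u$ does not divide $G$.

For $Q=z^2+xw$ it is the line $x=z=0$. At the point $(0,1,0,w)$ we have
\[
dF=(G_x+wG_u)\,dx+G_y\,dy ,
\]
where the partial derivatives of $G$ are evaluated at $(0,1,0)$. They are not all zero, so $dF$ vanishes for at most one value of $w$.

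In both cases $Y$ has finitely many singular points, so it is normal.

The general fiber of the rational map
\[
(x:y:Q)\colon Y\dashrightarrow V(G)\subset\PP(1,1,2)
\]
is a smooth conic. So $q$ is the genus of the smooth model $B$ of the curve $V(G)$, and the general plane section is a double cover of $B$. By Lemma \ref{involution}, $q=\pi(d)$. Since $\pi(d)\ne g$, the surface is not a cone.
\end{proof}

\begin{remark}\label{existence}
Such polynomials $G$ exist in every degree $d\ge4$. We can take
\[
G=y^d-(u^m+x^{2m})\ \text{ for } d=2m,\qquad G=y^d-x(u^m+x^{2m})\ \text{ for } d=2m+1 .
\]
\end{remark}

\section{The bound}\label{bound}

We can now put the cases together.

\begin{theorem}\label{main}
Let $Y\subset\PP^N$, $N\ge3$, be a normal hypersurface of degree $d\ge4$ which is not a cone over a plane curve.
\begin{enumerate}
\item[(a)] The irregularity of $Y$ satisfies $q\le\lfloor (d-2)^2/4\rfloor$.
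\item[(b)] For all $N\ge3$ and $d\ge4$ there is such a hypersurface for which equality holds.
\item[(c)] If $d\ge8$ and equality holds, then $Y$ has an equation $G(x_0,x_1,Q)$ as in Proposition \ref{normalform}.
\item[(d)] If $N=3$ and $d\ge8$, then equality holds if and only if $Y$ is projectively equivalent to $V(G(x,y,zw))$ or $V(G(x,y,z^2+xw))$, where $G$ is weighted homogeneous of degree $d$ for the weights $(1,1,2)$ and has no critical point other than the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) and (c) we may assume $q>0$. If the Albanese image has dimension at least two, Corollary \ref{albanese2bound} gives $q\le\pi(d)$, with strict inequality for $d\geq8$. Otherwise we are in the situation of Section \ref{pencils}. Lemma \ref{none} excludes $n=1$. For $n\ge3$, Lemma \ref{nlarge} gives $q\le\pi(d)$, again with strict inequality for $d\ge8$. For $n=2$, Proposition \ref{normalform} gives $q=\pi(d)$ and the equation. This proves (a) and (c).

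Part (d) follows from (c), Lemma \ref{twoquadrics} and Proposition \ref{examples}.

For $N=3$, part (b) follows from Proposition \ref{examples} and Remark \ref{existence}. For $N>3$ we read the same equation in $\PP^N$. The resulting hypersurface is singular only in codimension at least two, and it is birational to the product of the surface with $\PP^{N-3}$. So it is normal with $q=\pi(d)$. As $\pi(d)\ne g$, it is not a cone over a plane curve.
\end{proof}

\begin{corollary}
Let $Y\subset\PP^3$ be a surface of degree $d\ge4$ with isolated singularities which is not a cone. Then $b_3(Y)\le 2\lfloor (d-2)^2/4\rfloor$. This bound is attained for every $d$.
\end{corollary}

\begin{proof}
Let $E\subset X$ be the exceptional curve. Its intersection matrix is negative definite, so $H^2(X,\QQ)\to H^2(E,\QQ)$ is surjective. The exact sequence
\[
H^2(X,\QQ)\to H^2(E,\QQ)\to H^3(Y,\QQ)\to H^3(X,\QQ)\to0
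\]
gives $b_3(Y)=b_3(X)=2q$.
\end{proof}

\subsection{Cyclic multiple planes}

Let $D=V(h)\subset\PP^2$ be a reduced curve of degree $d\ge4$ with $k$ irreducible components. Its Alexander polynomial $\Delta_D$ is the characteristic polynomial of the monodromy on $H^1(M,\QQ)$, where $M=\{h=1\}\subset\CC^3$ is the Milnor fiber.

\begin{corollary}
If $D$ is not a union of concurrent lines, then
\[
\deg\Delta_D\le 2\Big\lfloor\frac{(d-2)^2}4\Big\rfloor+k-1 .
\]
Equality holds for $h=(zw)^m+x^{2m}$ if $d=2m$, and for $h=x\big((zw)^m+x^{2m}\big)$ if $d=2m+1$.
\end{corollary}

\begin{proof}
The singular points of $Y=V(y^d-h(x,z,w))$ lie in the plane $y=0$ over the singular points of $D$. So $Y$ is normal. It is a cone if and only if the partial derivatives of $h$ are linearly dependent, that is, if and only if $D$ is a union of concurrent lines.

We recall the proof of the known formula $b_1(M)=2q+k-1$ (compare \cite{Li}). The complement of $M$ in $X$ consists of the exceptional curves and of the strict transforms of the $k$ components $D_i$ of $Y\cap V(y)$. By the Gysin sequence, $b_1(M)-b_1(X)$ is the number of independent relations among the classes of these curves in $H^2(X,\QQ)$. The exceptional classes and $H$ are independent. The factor of $h$ defining $D_i$ has divisor $d\,D_i$ on $Y$. So, modulo exceptional classes, each $D_i$ is a non-zero multiple of $H$. There are therefore exactly $k-1$ relations.

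The assertions now follow from Theorem \ref{main}, Proposition \ref{examples} and Remark \ref{existence}.
\end{proof}

\section{Summary and outlook}

We have determined the largest irregularity of a normal hypersurface other than a cone over a plane curve, in every dimension and every degree $d\ge4$. For $d\ge8$ the extremal surfaces form two explicit families of conic bundles. For $4\le d\le7$ the bound is still sharp, but we have not classified the cases of equality.

If the Albanese image is a curve and $q$ is neither $g$ nor $\pi(d)$, then $q\le d(d-3)/6+1$ by Section \ref{pencils}. We do not know whether this second gap persists in higher Albanese dimension. There Proposition \ref{albanese2} only gives $q\le d^2/4-(3+\sqrt2)\,d/4+O(1)$, which we do not expect to be sharp. Our results do not decide which K3 or abelian surfaces have normal models in $\PP^3$, the question left open in \cite[Remark 2.4]{CLM2}.

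\end{document}
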